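\documentclass[11pt,oneside,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cum}{Cum}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the multiplicative CLT]{A Short Proof of the Central Limit Theorem in Multiplicative Diophantine Approximation}
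\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11K60, Secondary: 37A25, 37A44}
\keywords{Multiplicative Diophantine approximation, central limit theorem, space of lattices}

\begin{abstract}
We give a short proof of the central limit theorem of Bj\"orklund, Fregoli and Gorodnik for the number of $q<T$ with $q\|qx_1\|\|qx_2\|<b$. An elementary estimate with greatest common divisors removes the region where the associated lattices fail to equidistribute, and the remaining count is approximated from below. The proof works in the optimal range $b(\ln T)^2\to\infty$. It gives the variance $2\zeta(2)/\zeta(3)-1$, which corrects a constant factor in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to $\bZ$. Given $x=(x_1,x_2)\in\bR^2$, we ask how often the product $q\|qx_1\|\|qx_2\|$ is small. This is measured by
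\[
N_{b,T}(x):=\big|\{q\in\bN:\ q<T,\ \ q\,\|qx_1\|\,\|qx_2\|<b\}\big|,
\]
where $b\in(0,1)$ may vary with $T$. For irrational $x_1,x_2$, this is the number of points of the lattice
\[
\Lambda_x:=\{(qx_1+p_1,\,qx_2+p_2,\,q):\ p_1,p_2,q\in\bZ\}
\]
in the domain
\[
\Omega_{b,T}:=\big\{v\in\bR^3:\ |v_1v_2|\,v_3<b,\ \ |v_1|,|v_2|\le\tfrac12,\ \ 1\le v_3<T\big\}.
\]
Asymptotic formulas for counts of this kind can be found in \cite{WY,Wid,BFG1}. Bj\"orklund, Fregoli and Gorodnik \cite{BFG3} showed that the fluctuations of $N_{b,T}$ are Gaussian when $b\ge(\ln T)^{-6/5+\theta}$ for some $\theta>0$. We give a much shorter proof, which also covers a larger range of $b$.

\begin{theorem}\label{th:1}
Suppose that $b(\ln T)^2\to\infty$ as $T\to\infty$. Then for every $\xi\in\bR$,
\[
\Vol\left(\left\{x\in[0,1)^2:\ \frac{N_{b,T}(x)-\Vol(\Omega_{b,T})}{\Vol(\Omega_{b,T})^{1/2}}<\xi\right\}\right)\longrightarrow\frac1{\sqrt{2\pi}\,\sigma}\int_{-\infty}^\xi e^{-s^2/(2\sigma^2)}\,ds,
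\]
where
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac1{\zeta(3)}\sum_{p,q\in\bN}\frac1{\max(p,q)^3}=\frac{2\zeta(2)}{\zeta(3)}-1.
\end{equation}
\end{theorem}

As in \cite{BFG3}, we also allow a lower bound on the product. Fix $c\in(0,1)$, and for $0\le a<b<1$ put
\[
\Omega_{a,b,T}:=\big\{v\in\bR^3:\ a<|v_1v_2|\,v_3<b,\ \ |v_1|,|v_2|\le c,\ \ 1\le v_3<T\big\}
\]
and $N_{a,b,T}(x):=|\Lambda_x\cap\Omega_{a,b,T}|$.

\begin{theorem}\label{th:2}
Suppose that $a/b\to0$ and $b(\ln T)^2\to\infty$ as $T\to\infty$. Then, for $x$ uniformly distributed in $[0,1)^2$,
\[
\frac{N_{a,b,T}(x)-\Vol(\Omega_{a,b,T})}{\Vol(\Omega_{a,b,T})^{1/2}}
\]
converges in distribution to the centered normal law with variance $\sigma^2$.
\end{theorem}

The hypotheses of \cite[Theorem 1.2]{BFG3}, namely $a\le b(\ln\ln T)^{-4-\theta}$ and $b\ge(\ln T)^{-6/5+\theta}$, imply ours. Our condition on $b$ cannot be weakened. If it fails, the volume stays bounded along a sequence of $T$, and an integer-valued count normalized in this way cannot have a non-degenerate normal limit.

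\begin{rmk}[The variance]
The variance printed in \cite[Theorems 1.1 and 1.2]{BFG3} is a sum over $p,q\in\bN$ of volumes, each of which equals $4\max(p,q)^{-3}$. It is therefore $4\zeta(3)\sigma^2$, and it has to be divided by $4\zeta(3)$. The discrepancy comes from two slips of normalization. The factor $\zeta(3)^{-1}$ is present in \cite[Proposition 8.3]{BFG3} but missing from the theorems. Also, the proof of \cite[Lemma 8.2]{BFG3} uses $(\ln T)^2$ both for $\Vol(\Omega_{a,b,T})/b$ and for the number of tiles, whereas these are asymptotic to $2(\ln T)^2$ and $\frac12(\ln T)^2$. With these constants restored, the computation there gives \eqref{eq:sigma}.
\end{rmk}

For a single real number, central limit theorems go back to LeVeque, Philipp and Fuchs; see \cite{Fu}. Simultaneous approximation was treated by Dolgopyat, Fayad and Vinogradov \cite{DFV} and, with weights, by Bj\"orklund and Gorodnik \cite{BG19}. The constant \eqref{eq:sigma} already appears in the variance in \cite[Theorem 1.1]{BG19}.

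We keep the framework of \cite{BG19,BFG1,BFG3}: tile the domain with the diagonal group, smooth the count in one tile, and estimate cumulants. The results we quote are the mean value formulas of Siegel and Rogers, exponential mixing, and the Kleinbock--Margulis equidistribution theorem. Several of the steps that we prove also have known sources. Proposition~\ref{p:corr} is a special case of \cite[Theorem 1.1]{BG23}, and its proof is a shortened form of the argument of \cite{BEG,BG23}. The clustering in Lemma~\ref{l:local} follows \cite{BG20}. Covariance bounds by greatest common divisors, and the removal of atypical denominators, are classical devices; see \cite{Sch60,Har}. The simplification comes from using these devices on the boundary region, and from making the smoothing one-sided.

\section{Outline of the argument}

We abbreviate
\[
L:=\ln T,\qquad \Omega:=\Omega_{a,b,T},\qquad N:=N_{a,b,T},\qquad V:=\Vol(\Omega),
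\]
and write $\bE$ for the average over $x\in\bR^2/\bZ^2$. The hypotheses of Theorem~\ref{th:2} are in force throughout, and $T$ is large; in particular $L^{-2}\le b<1$. Implied constants may depend on $c$ and on the order $r$ of a correlation or cumulant. On $\bR^2$, $|\cdot|$ is the maximum norm.

Let $X$ be the space of unimodular lattices in $\bR^3$, with its probability measure $\mu$ invariant under $G:=\SL_3(\bR)$, and let
\[
g_t:=\operatorname{diag}(e^{t_1},e^{t_2},e^{-t_1-t_2}),\qquad t\in\bR^2.
\]
Roughly, $N(x)$ is a sum of terms $f(g_t\Lambda_x)$ over a triangle of parameters $t$, where $f$ counts lattice points in one tile. The lattices $g_t\Lambda_x$ equidistribute in $X$ only when both $t_1$ and $t_2$ are large. To handle the other parameters, \cite{BFG3} uses the decorrelation theorem of \cite{BFG2}, equidistribution in intermediate homogeneous spaces, and moment bounds for Siegel transforms on those spaces.

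We need none of these. In Section~\ref{s:tess} we show directly on the torus that the region where $\min(t_1,t_2)<L^{1/20}$ has fluctuations $o(V^{1/2})$. For the remaining $t$, correlations of all orders are governed by $\mu$ (Section~\ref{s:corr}).

Section~\ref{s:mom} gives the tail and the covariances of $f$ with respect to $\mu$. In Section~\ref{s:app} we replace $f$ by a bounded smooth function $\varphi\le f$. Since the error has a sign, its $L^1$-norm on the torus is a difference of two known means, so no non-divergence estimate is required. The cumulants of the smoothed sum are then estimated in Sections~\ref{s:local} and~\ref{s:cum}.

\section{Tessellations and the boundary term}\label{s:tess}

We use a single tile,
\[
\Delta:=\big\{v\in\bR^3:\ a<|v_1v_2|\,v_3<b,\ \ e^{-1}<|v_1|\le1,\ \ e^{-1}\le v_3<1\big\},
\]
and put $f(\Lambda):=|\Lambda\cap\Delta|$. Integrating first in $v_2$ gives $\Vol(\Delta)=4(b-a)$. The translate $g_t^{-1}\Delta$ is defined by the conditions
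\[
a<|v_1v_2|\,v_3<b,\qquad e^{-t_1-1}<|v_1|\le e^{-t_1},\qquad e^{t_1+t_2-1}\le v_3<e^{t_1+t_2},
\]
and on it $|v_2|\le e^{2-t_2}$. Let
\[
W:=\lceil L^{1/20}\rceil,\qquad \cF:=\big\{t\in\bZ\times(L+\bZ):\ t_1,t_2\ge W,\ \ t_1+t_2\le L\big\}.
\]
Then $|\cF|\sim L^2/2$, and the tiles $g_t^{-1}\Delta$, $t\in\cF$, are disjoint subsets of $\Omega$. Let $\Omega^\circ$ be their union. We have
\begin{equation}\label{eq:split}
N(x)=\sum_{t\in\cF}f(g_t\Lambda_x)+R(x),\qquad R(x):=|\Lambda_x\cap(\Omega\setminus\Omega^\circ)|.
\end{equation}

\begin{lem}\label{l:slice}
The slices $E_q:=\{z\in\bR^2:\ (z,q)\in\Omega\setminus\Omega^\circ\}$ satisfy
\[
\Vol(E_q)\ll bW/q\qquad\text{and}\qquad \big|E_q\cap(z+k^{-1}\bZ^2)\big|=k^2\Vol(E_q)+O(k),
\]
uniformly in $1\le q<T$, $z\in\bR^2$ and $k\in\bN$.
\end{lem}

\begin{proof}
Take $s\in L+\bZ$ with $e^{s-1}\le q<e^s$, so that $s\le L$. The tiles meeting height $q$ are those with $t_1+t_2=s$ and $W\le t_1\le s-W$. Thus $E_q$ is the slice of $\Omega$ with the points satisfying $\eta<|v_1|\le e^{-W}$ removed, where $\eta:=e^{-\lfloor s-W\rfloor-1}\le e^W/q$. Hence
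\[
\Vol(E_q)\le4\int_{e^{-W}}^1\frac{b}{qy}\,dy+4\int_0^{e^W/q}\min\Big(1,\frac b{qy}\Big)\,dy
=\frac{4b}q\big(2W+1+\ln(1/b)\big)\ll\frac{bW}q.
\]
The boundary of $E_q$ lies on a bounded number of segments and hyperbolic arcs in $[-1,1]^2$. It therefore meets $O(k)$ squares of any grid of mesh $1/k$, which gives the second claim.
\end{proof}

\begin{lem}\label{l:mean}
We have $\bE f(g_t\Lambda_x)=\Vol(\Delta)+O(e^{-W})$ for $t\in\cF$. Moreover, $\bE N=V+O(1)$ and $V\sim2bL^2$.
\end{lem}

\begin{proof}
Since $qx$ is uniform modulo $\bZ^2$, the mean number of points of $\Lambda_x$ in a subset of $\{v_3>0\}$ is the sum of the areas of its slices at heights $q\in\bN$. For $g_t^{-1}\Delta$ these areas are $4(b-a)/q$ with $e^{t_1+t_2-1}\le q<e^{t_1+t_2}$, which gives the first claim. For $\Omega$, the area of the slice is the difference of two decreasing functions of the height, each with values in $[0,4]$. Comparing sums with integrals gives $\bE N=V+O(1)$. Finally, \eqref{eq:split} and Lemma~\ref{l:slice} give
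\[
\bE N=4(b-a)|\cF|+o(1)+O(bWL)\sim2bL^2. \qedhere
\]
\end{proof}

The mean of $R$ can be much larger than $V^{1/2}$, but its fluctuations are negligible.

\begin{prop}\label{p:edge}
$\bE|R-\bE R|=o(V^{1/2})$.
\end{prop}

\begin{proof}
Put $F_q(z):=|E_q\cap(z+\bZ^2)|$, so that $R(x)=\sum_{q<T}F_q(qx)$. Given $q'\le q$, write $q=dk$ and $q'=dk'$ with $d=\gcd(q,q')$. Lebesgue measure on the torus is preserved by $x\mapsto dx$, and also by the translations $x\mapsto x+j/k$, $j\in\bZ^2$, which leave $F_q(kx)$ unchanged. Hence
\[
\bE\big[F_q(qx)F_{q'}(q'x)\big]=\bE\Big[F_q(kx)\cdot k^{-2}\sum_{j\in(\bZ/k\bZ)^2}F_{q'}(k'x+k'j/k)\Big].
\]
As $k'$ is invertible modulo $k$, the inner sum equals $|E_{q'}\cap(k'x+k^{-1}\bZ^2)|$. By Lemma~\ref{l:slice},
\[
\big|\Cov\big(F_q(qx),F_{q'}(q'x)\big)\big|\ll\frac{\Vol(E_q)}k\ll\frac{bW}q\cdot\frac{\gcd(q,q')}q.
\]
Note that $\sum_{q'\le q}\gcd(q,q')\le q\,\tau(q)$, where $\tau$ is the divisor function.

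Write $R=R_1+R_2$, where $R_1$ collects the $q$ with $\tau(q)\le L$ and $R_2$ the others. Mertens' theorem gives
\[
\sum_{q<T}\frac{\tau(q)^{1/2}}q\le\prod_{p<T\text{ prime}}\Big(1+\frac{\sqrt2}p+O(p^{-2})\Big)\ll L^{\sqrt2}.
\]
Therefore
\[
\Var(R_1)\ll bW\!\!\sum_{q<T,\ \tau(q)\le L}\!\!\frac{\tau(q)}q\ll bWL^{\sqrt2+1/2},\qquad
\bE R_2\ll bW\!\!\sum_{q<T,\ \tau(q)>L}\frac1q\ll bWL^{\sqrt2-1/2}.
\]
Since $\sqrt2+\frac1{20}<\frac32$, we get $\bE|R-\bE R|\le\Var(R_1)^{1/2}+2\,\bE R_2=o(b^{1/2}L)$.
\end{proof}

\section{Correlations on the space of lattices}\label{s:corr}

Let $\cC:=\bR+C_c^\infty(X)$. For $\varphi\in\cC$, let $\|\varphi\|_{C^\ell}$ be the largest supremum norm of a derivative of $\varphi$ of order at most $\ell$ along a fixed basis of the Lie algebra of $G$. The product and chain rules give
\begin{equation}\label{eq:norm}
\|\varphi\psi\|_{C^\ell}\ll\|\varphi\|_{C^\ell}\|\psi\|_{C^\ell},\qquad
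\|\varphi\circ g\|_{C^\ell}\ll\|g\|_{\rm op}^{3\ell}\,\|\varphi\|_{C^\ell}\quad(g\in G).
\end{equation}
Our dynamical input consists of two standard estimates.

\begin{theorem}[Kleinbock--Margulis]\label{th:KM}
There are $\ell\ge1$ and $\delta\in(0,1)$ such that for all $\varphi,\psi\in\cC$, $g\in G$ and $t\in(0,\infty)^2$,
\begin{align}
\big|\mu\big((\varphi\circ g)\,\psi\big)-\mu(\varphi)\mu(\psi)\big|&\ll\|g\|_{\rm op}^{-\delta}\,\|\varphi\|_{C^\ell}\|\psi\|_{C^\ell},\label{eq:mix}\\
\big|\bE\,\varphi(g_t\Lambda_x)-\mu(\varphi)\big|&\ll e^{-\delta\min(t_1,t_2)}\,\|\varphi\|_{C^\ell}.\label{eq:ed}
\end{align}
\end{theorem}

The first is exponential mixing \cite[Corollary 3.5]{KM99}. The second is \cite[Theorem 1.3]{KM12}; the dependence on $\varphi$ comes from the proof there and is recorded in \cite[Theorem 1.1]{BFG2}. Both are usually stated for $C_c^\infty(X)$, but adding constants to $\varphi$ and $\psi$ does not change the left-hand sides. We fix $\ell$ and $\delta$ from now on.

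\begin{prop}\label{p:corr}
For each $r\ge1$ there is $\delta_r>0$ with the following property. If $D\ge1$, the points $t^1,\dots,t^r\in[D,\infty)^2$ are at mutual distances at least $D$, and $\varphi_1,\dots,\varphi_r\in\cC$, then
\[
\bE\prod_{k=1}^r\varphi_k(g_{t^k}\Lambda_x)=\prod_{k=1}^r\mu(\varphi_k)+O\Big(e^{-\delta_rD}\prod_{k=1}^r\|\varphi_k\|_{C^\ell}\Big).
\]
\end{prop}

\begin{proof}
We use induction on $r$, starting from \eqref{eq:ed}. Let $r\ge2$. Put $w(t):=2t_1+t_2$ and $w'(t):=t_1+2t_2$. Since $|t|\le\max(|w(t)|,|w'(t)|)$, one of these forms takes values at least $D$ apart at $t^1$ and $t^2$. By the symmetry between the two coordinates, we may assume it is $w$. Relabel the points so that $w(t^1)$ is largest and $w(t^r)$ is smallest. Then $\lambda_k:=e^{w(t^k)-w(t^1)}$ satisfies
\[
\lambda_k\le\lambda_1=1,\qquad \lambda_r\le e^{-D}.
\]
Splitting off the mean of $\varphi_1$ and applying the induction hypothesis, we may assume that $\mu(\varphi_1)=0$. We also normalize so that $\|\varphi_k\|_{C^\ell}\le1$ for all $k$. It remains to bound the left-hand side, which we call $I$.

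Let $u(s)\in G$ be the map $v\mapsto(v_1+sv_3,v_2,v_3)$. Adding $se^{-w(t^1)}$ to $x_1$ preserves $\bE$ and replaces $g_{t^k}\Lambda_x$ by $u(\lambda_ks)g_{t^k}\Lambda_x$. We average this identity over $s\in[0,H]$, where $H\ge1$. The last factor changes by only $O(He^{-D})$, so
\[
|I|\ll He^{-D}+\bE\Big|\frac1H\int_0^H\prod_{k<r}\varphi_k\big(u(\lambda_ks)g_{t^k}\Lambda_x\big)\,ds\Big|.
\]
By the Cauchy--Schwarz inequality, the square of the last term is at most
\[
\frac1{H^2}\int_0^H\!\!\int_0^H\bE\prod_{k<r}\psi_k(g_{t^k}\Lambda_x)\,ds\,ds',\qquad
\psi_k:=\big(\varphi_k\circ u(\lambda_ks)\big)\big(\varphi_k\circ u(\lambda_ks')\big).
\]
By \eqref{eq:norm}, $\|\psi_k\|_{C^\ell}\ll H^{6\ell}$. The induction hypothesis shows that the integrand equals $\prod_{k<r}\mu(\psi_k)+O(H^{6\ell r}e^{-\delta_{r-1}D})$. Here $|\mu(\psi_k)|\le1$ for all $k$, and $|\mu(\psi_1)|\ll(1+|s-s'|)^{-\delta}$ by \eqref{eq:mix}. Hence
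\[
|I|\ll He^{-D}+\big(H^{-\delta}+H^{6\ell r}e^{-\delta_{r-1}D}\big)^{1/2}.
\]
Taking $H=e^{\eps D}$, with $\eps>0$ small in terms of $r$, completes the induction.
\end{proof}

\section{Moments of the tile count}\label{s:mom}

For a bounded Borel set $B\subset\bR^3$, let $\widehat\chi_B(\Lambda)$ be the number of non-zero points of $\Lambda$ in $B$, so that $f=\widehat\chi_\Delta$. Siegel's formula \cite{Sie} states that $\mu(\widehat\chi_B)=\Vol(B)$. For bounded Borel sets $B,B'\subset\{v_3>0\}$, Rogers' formula \cite{Rog} takes the form
\begin{equation}\label{eq:rogers}
\Cov_\mu(\widehat\chi_B,\widehat\chi_{B'})=\frac1{\zeta(3)}\sum_{p,q\in\bN}\Vol(p^{-1}B\cap q^{-1}B').
\end{equation}
The next lemma is a standard estimate (compare \cite{Sch68}), in which we keep track of the dependence on $b$.

\begin{lem}\label{l:tail}
For $s\ge1$ we have $\mu(f\ge s)\ll bs^{-3}$. Consequently $\mu(f^2)\ll b$, and for $A\ge1$,
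\[
\mu(f\,1_{f>A})\ll bA^{-2},\qquad \mu(f^2\,1_{f>A})\ll bA^{-1}.
\]
\end{lem}

\begin{proof}
For bounded $s$ this follows from $\mu(f)\le4b$, so let $s$ be large. The tile lies in the box $[-1,1]\times[-e^2b,e^2b]\times[-1,1]$. Hence an element of $G$ maps it into the ball $B$ about $0$ of some radius $\rho\ll b^{1/3}$, and it suffices to bound $\mu(\widehat\chi_B\ge s)$.

Suppose $\widehat\chi_B(\Lambda)\ge s$, and let $P$ be the span of $\Lambda\cap B$, of dimension $j$. Every point of $P$ is within $3\rho$ of $\Lambda\cap P$. So the Voronoi cells in $P$ of the points of $\Lambda\cap B$ lie in $4B$, and $\Lambda\cap P$ has covolume $O(\rho^j/s)=O(\rho/s)$. For large $s$ this rules out $j=3$. If $j=1$, the covolume is the length of a non-zero vector of $\Lambda$. If $j=2$, it is the length of a non-zero vector of the dual lattice. Duality preserves $\mu$, so by Siegel's formula both events have measure $O(\rho^3/s^3)$. The moment bounds follow by integrating the tail.
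\end{proof}

\begin{lem}\label{l:cov}
The covariances $\gamma_m:=\Cov_\mu(f,f\circ g_m)$, $m\in\bZ^2$, satisfy
\[
0\le\gamma_m\ll be^{-|m|/2}\qquad\text{and}\qquad\sum_{m\in\bZ^2}\gamma_m\sim4\sigma^2b.
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:rogers} with $B=\Delta$ and $B'=g_m^{-1}\Delta$. The volume indexed by $(p,q)$ is at most $4b\max(p,q)^{-3}$. Comparing first and third coordinates, we see that it vanishes unless $|m_1-\ln(p/q)|\le1$ and $|m_1+m_2+\ln(p/q)|\le1$. These conditions force $\max(p,q)\ge e^{|m|/2-1}$. Summing over such $p,q$ gives the first claim.

As $m$ runs over $\bZ^2$, the sets $q^{-1}g_m^{-1}\Delta$ partition $\{v:\ a<q^3|v_1v_2|v_3<b\}$. Therefore
\[
\sum_{m\in\bZ^2}\Vol(p^{-1}\Delta\cap q^{-1}g_m^{-1}\Delta)=4\max\Big(0,\ \frac b{\max(p,q)^3}-\frac a{\min(p,q)^3}\Big).
\]
Since $a/b\to0$, the second claim follows by dominated convergence and \eqref{eq:sigma}.
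\end{proof}

\section{Approximation by a smooth minorant}\label{s:app}

We truncate $f$ at the level $A:=(bL^2)^{1/3}$. Note that
\begin{equation}\label{eq:A}
A\to\infty,\qquad A\le L,\qquad V\sim2A^3,\qquad bA^{-1/2}\le L^{-1/3}.
\end{equation}

\begin{lem}\label{l:smooth}
There is $\varphi\in C_c^\infty(X)$ with $0\le\varphi\le\min(f,A)$ and
\[
\|\varphi\|_{C^\ell}\le L^{O(1)},\qquad \mu(f-\varphi)\ll bA^{-2},\qquad \mu\big((f-\varphi)^2\big)\ll bA^{-1}.
\]
\end{lem}

\begin{proof}
Put $\eps:=L^{-2}\le bA^{-2}$, and let $\Delta'$ be the set of points of $\Delta$ at distance more than $\eps$ from its boundary. The tile is uniformly bounded, and its boundary lies on a bounded number of uniformly Lipschitz graphs. Hence $\Vol(\Delta\setminus\Delta')\ll\eps$, and $g^{-1}\Delta'\subset\Delta$ for all $g$ in a ball of radius $\asymp\eps$ about the identity of $G$. Choose a smooth probability density $\omega$ supported in this ball, with derivatives up to order $\ell$ bounded by $\eps^{-O(1)}$. Choose also a compact set $X_0\subset X$ with $A\,\mu(X\setminus X_0)\le\eps$. Define
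\[
h:=1_{X_0}\min(\widehat\chi_{\Delta'},A),\qquad \varphi(\Lambda):=\int_G\omega(g)\,h(g\Lambda)\,dg.
\]
Then $\varphi\in C_c^\infty(X)$ and $0\le\varphi\le\min(f,A)$. Derivatives of $\varphi$ can be moved onto $\omega$, so $\|\varphi\|_{C^\ell}\ll A\eps^{-O(1)}$. Since $\mu(\varphi)=\mu(h)$, Siegel's formula and Lemma~\ref{l:tail} give
\[
\mu(f-\varphi)\le\Vol(\Delta\setminus\Delta')+\mu(f\,1_{f>A})+\eps\ll bA^{-2}.
\]
The last estimate follows from $(f-\varphi)^2\le A(f-\varphi)+f^2\,1_{f>A}$.
\end{proof}

With this function $\varphi$, set
\[
S(x):=\sum_{t\in\cF}\varphi(g_t\Lambda_x).
\]

\begin{prop}\label{p:app}
$\bE\,\big|(N-V)-(S-\bE S)\big|=o(V^{1/2})$.
\end{prop}

\begin{proof}
By \eqref{eq:split}, $N=S+R+Q$, where $Q(x):=\sum_{t\in\cF}(f-\varphi)(g_t\Lambda_x)$ is non-negative. We compute the means of the terms with $f$ by Lemma~\ref{l:mean} and those with $\varphi$ by \eqref{eq:ed}:
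\[
\bE Q=|\cF|\,\big(\mu(f-\varphi)+O(L^{O(1)}e^{-\delta W})\big)\ll L^2bA^{-2}=A=o(V^{1/2}).
\]
The quantity to be estimated is at most $|\bE N-V|+\bE|R-\bE R|+2\,\bE Q$. The first two terms are covered by Lemma~\ref{l:mean} and Proposition~\ref{p:edge}.
\end{proof}

\section{Localizing the cumulants}\label{s:local}

The joint cumulant of bounded random variables $Z_1,\dots,Z_r$ is
\begin{equation}\label{eq:cum}
\Cum(Z_1,\dots,Z_r):=\sum_{\cP}(-1)^{|\cP|-1}(|\cP|-1)!\prod_{I\in\cP}\bE\prod_{k\in I}Z_k,
\end{equation}
summed over the partitions $\cP$ of $\{1,\dots,r\}$. It is multilinear, and it vanishes if the variables split into two non-empty independent families. We write $\Cum_r(Z):=\Cum(Z,\dots,Z)$, so that $\Cum_2=\Var$, and we write $\Cum_\mu$ for cumulants on $(X,\mu)$.

\begin{lem}\label{l:local}
Fix $r\ge2$ and let $K:=(\ln L)^{r^2}$. Then
\[
\Cum_r(S)=\sum_{\substack{t^1,\dots,t^r\in\cF\\ \diam\{t^1,\dots,t^r\}\le K}}\Cum_\mu(\varphi\circ g_{t^1},\dots,\varphi\circ g_{t^r})+o(1).
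\]
\end{lem}

\begin{proof}
Expand $\Cum_r(S)$ by multilinearity, fix a tuple $(t^1,\dots,t^r)\in\cF^r$, and put $M:=\ln L$. We first choose $j\in\{1,\dots,r^2\}$ and divide the indices into clusters, so that points in one cluster are within $M^j$ of each other, and points in different clusters are more than $M^{j+1}$ apart.

If the diameter is at most $K$, take a single cluster and $j=r^2$. Otherwise, choose $j$ so that $(M^j,M^{j+1}]$ contains none of the pairwise distances, of which there are fewer than $r^2$. As $2M^j\le M^{j+1}$, being within $M^j$ is then an equivalence relation. We take its classes as clusters; there are at least two, since the diameter exceeds $M^j$.

Pick a point $t^J$ from each cluster $J$. For $I\subset\{1,\dots,r\}$,
\[
\prod_{k\in I}\varphi(g_{t^k}\Lambda_x)=\prod_J\psi_{I,J}(g_{t^J}\Lambda_x),\qquad
\psi_{I,J}:=\prod_{k\in I\cap J}\varphi\circ g_{t^k-t^J}\in\cC.
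\]
By \eqref{eq:norm} and Lemma~\ref{l:smooth}, $\|\psi_{I,J}\|_{C^\ell}\le e^{O(M^j)}$. We apply Proposition~\ref{p:corr} with $D=M^{j+1}$, which is at most $W$ for large $T$. By the invariance of $\mu$,
\[
\bE\prod_{k\in I}\varphi(g_{t^k}\Lambda_x)=\prod_J\mu\Big(\prod_{k\in I\cap J}\varphi\circ g_{t^k}\Big)+O(e^{-\eta M^2})
\]
for some $\eta=\eta(r)>0$. The main terms are the mixed moments of the variables $\varphi(g_{t^k}\Lambda^J)$, $k\in J$, where the $\Lambda^J$ are independent lattices with law $\mu$, one for each cluster. Since $0\le\varphi\le L$, the cumulants of the two families differ by $O(L^re^{-\eta M^2})$.

The cumulant of the second family is zero if there are several clusters, and it is $\Cum_\mu(\varphi\circ g_{t^1},\dots,\varphi\circ g_{t^r})$ if there is one. There are at most $L^{2r}$ tuples, and $L^{3r}e^{-\eta M^2}\to0$.
\end{proof}

\section{Estimating the variance and the higher-order cumulants}\label{s:cum}

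Differences of points of $\cF$ lie in $\bZ^2$, so the cumulants in Lemma~\ref{l:local} can be bounded using Lemma~\ref{l:cov}.

\begin{lem}\label{l:bound}
If $r\ge2$ and $t^1,\dots,t^r\in\cF$ form a set of diameter $d$, then
\[
\big|\Cum_\mu(\varphi\circ g_{t^1},\dots,\varphi\circ g_{t^r})\big|\ll A^{r-2}\big(b^2+be^{-d/2}\big).
\]
\end{lem}

\begin{proof}
In each term of \eqref{eq:cum}, we bound two of the factors using $\varphi\le f$ and the other $r-2$ using $\varphi\le A$. If $\cP$ has several blocks, we take the two factors from different blocks and obtain $A^{r-2}\mu(f)^2$. If $\cP$ has one block, we take two factors whose parameters differ by a vector $m$ with $|m|=d$, and obtain $A^{r-2}(\mu(f)^2+\gamma_m)$. Now use $\mu(f)\le4b$ and Lemma~\ref{l:cov}.
\end{proof}

\begin{prop}\label{p:var}
$\Var(S)\sim\sigma^2V$.
\end{prop}

\begin{proof}
Let $\gamma_m':=\Cov_\mu(\varphi,\varphi\circ g_m)$. Lemma~\ref{l:local} with $r=2$ gives
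\[
\Var(S)=\sum_{m\in\bZ^2,\ |m|\le K}|\cF\cap(\cF+m)|\,\gamma'_m+o(1),
\]
and $|\cF\cap(\cF+m)|\sim L^2/2$ uniformly for $|m|\le K$. By Lemmas~\ref{l:tail} and~\ref{l:smooth},
\[
|\gamma_m-\gamma'_m|\le2\,\|f-\varphi\|_{L^2(\mu)}\|f\|_{L^2(\mu)}\ll bA^{-1/2}.
\]
By Lemmas~\ref{l:cov} and~\ref{l:bound}, we also have $|\gamma_m-\gamma'_m|\ll b^2+be^{-|m|/2}$. Taking the geometric mean of the two bounds and using \eqref{eq:A},
\[
\sum_{|m|\le K}|\gamma_m-\gamma'_m|\ll bA^{-1/4}\sum_{|m|\le K}\big(b^{1/2}+e^{-|m|/4}\big)\ll b\,\big(K^2L^{-1/6}+A^{-1/4}\big)=o(b).
\]
Lemma~\ref{l:cov} now yields $\Var(S)\sim\frac12L^2\cdot4\sigma^2b\sim\sigma^2V$.
\end{proof}

\begin{prop}\label{p:high}
For every $r\ge3$, $\Cum_r(S)=o(V^{r/2})$.
\end{prop}

\begin{proof}
There are $O(L^2(1+d)^{2r})$ tuples in $\cF^r$ of diameter at most $d$. By Lemmas~\ref{l:local} and~\ref{l:bound},
\[
|\Cum_r(S)|\ll L^2A^{r-2}(b^2K^{2r}+b)+1\ll A^{r+1}(bK^{2r}+1).
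\]
Since $r\ge3$, it follows from \eqref{eq:A} that
\[
V^{-r/2}\,|\Cum_r(S)|\ll A^{-1/2}(bK^{2r}+1)\le L^{-1/3}K^{2r}+A^{-1/2}\longrightarrow0. \qedhere
\]
\end{proof}

\section{Completion of the proof}

By Propositions~\ref{p:var} and~\ref{p:high}, every cumulant of $V^{-1/2}(S-\bE S)$ converges to the corresponding cumulant of the centered normal law with variance $\sigma^2$. So do the moments, and the method of moments gives convergence in distribution. By Proposition~\ref{p:app}, the difference between this variable and $V^{-1/2}(N-V)$ tends to zero in $L^1$. The two therefore have the same limit law, which proves Theorem~\ref{th:2}.

For $a=0$ and $c=\frac12$, the domains $\Omega_{a,b,T}$ and $\Omega_{b,T}$ differ by a null set, and $N_{a,b,T}(x)=N_{b,T}(x)$ whenever $x_1$ and $x_2$ are irrational. Theorem~\ref{th:1} follows. \qed

\end{document}
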